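\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\title{\bf Stochastic spikes from mean passage times:\\
a short proof of the strong noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer and Bernard showed that certain diffusions, weakly repelled from an
attractive fixed point, develop spikes in the strong noise limit. The spikes are
described by a reflected Brownian motion parametrized by its local time. We give
a short proof of this result.

The idea is to measure a position by the mean time needed to reach it. In this
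coordinate the drift is constant, so that physical time is itself the term that
reflects the Brownian motion. One pathwise inequality then yields both the
reflected motion and its local time. No ergodic theorem, occupation formula or
continuity theorem for local times is needed.

The same argument covers general coefficients under an explicit condition.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the behavior, at large $\lambda$ and small $\epsilon>0$, of a
positive process solving the stochastic differential equation (SDE)
\begin{equation}\label{sde:general}
dX_t=\frac{\lambda^2}{2}\big(\epsilon\, a(X_t)-\beta(X_t)\big)\,dt
+\lambda\, c(X_t)\,dB_t ,
\end{equation}
where $B$ is a Brownian motion. The origin is an attractive fixed point when
$\epsilon=0$, and the $a$-term pushes the process away from it. The model case is
the linear equation
\begin{equation}\label{sde:linear}
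dX_t=\frac{\lambda^2}{2}\,(\epsilon-bX_t)\,dt+\lambda X_t\,dB_t,\qquad b>-1 .
\end{equation}
Its solutions spend nearly all their time at a distance of order $\epsilon$ from
the origin. If $\lambda^2\epsilon^{b+1}$ is kept fixed, they nevertheless make
excursions of order one at a finite rate, and the duration of these excursions
goes to zero. These are the spikes. Bauer and Bernard \cite{BB} described them by
means of a reflected Brownian motion, and our aim is a simpler proof of their
result.

The limit is not the graph of a function, so we state the convergence for
parametrized curves. Let $Q$ be an increasing homeomorphism of $[0,\infty[$, let
$\hat J>0$ and $x_0\geq0$. Let $\tilde W$ be a Brownian motion started at
$Q(x_0)$, and $\tilde L$ its local time at $0$, normalized so that
$|\tilde W|-\tilde L$ is a martingale.

\begin{defi}\label{defi}
We say that $X$ converges to the spiky trajectory
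\begin{equation}\label{eq:spiky}
Q(X_t)=|\tilde W_\tau|,\qquad \hat J\,t=\tilde L_\tau,
\end{equation}
if there are random increasing homeomorphisms $\tau\mapsto t_\tau$ of
$[0,\infty[$ such that $\big(Q(X_{t_\tau}),\hat Jt_\tau\big)_{\tau\geq0}$
converges in law to $\big(|\tilde W_\tau|,\tilde L_\tau\big)_{\tau\geq0}$, for
the topology of uniform convergence on compact intervals.
\end{defi}

The three statements below are Proposition~1, Corollary~1 and Proposition~2 of
\cite{BB}.\footnote{Two constants differ from the arXiv text of \cite{BB}. Its
Corollary~1 has $b+1$ in place of $(b+1)^2$, but our value is the one that agrees
with its law of passage times. Its formula for $\Z$ has the opposite sign in the
exponent of $n-q$.}

\begin{prop}\label{prop:linear}
Let $X$ solve (\ref{sde:linear}) with $X_0=x_0\geq0$. When $\lambda\to\infty$ and
$\epsilon\to0$ with $\lambda^2\epsilon^{b+1}=J$ fixed, $X$ converges to the spiky
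trajectory (\ref{eq:spiky}) with
\[
Q(x)=\frac{x^{b+1}}{b+1},\qquad \hat J=\frac{J}{2\Gamma(b+1)} .
\]
\end{prop}

\begin{cor}\label{cor:spikes}
Leave aside the initial spike, which is present when $x_0>0$. The tips $(t,x)$ of
the other spikes of the limit form a Poisson point process with intensity
\[
\hat J\,dt\,\frac{dQ(x)}{Q(x)^2}
=\frac{(b+1)^2J}{2\Gamma(b+1)}\,dt\,\frac{dx}{x^{b+2}} .
\]
\end{cor}

The linear equation belongs to the family
\begin{equation}\label{sde:power}
dX_t=\frac{\lambda^2}{2}\,(\epsilon X_t^q-bX_t^n)\,dt+\lambda X_t^k\,dB_t,
\qquad n=2k-1>q\geq0,\quad b>-1 .
\end{equation}
As in \cite{BB} we take $b+n>0$, since otherwise the scaling relation below
cannot hold.

\begin{prop}\label{prop:power}
Let $X$ solve (\ref{sde:power}). Suppose that $X_0=x_0>0$, or that $x_0=0$ and
$X_0=\epsilon^{1/(n-q)}Y_0$ for a fixed random variable $Y_0>0$ independent of
$B$. When $\lambda\to\infty$ and $\epsilon\to0$ with
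$\lambda^2\epsilon^{\frac{b+n}{n-q}}=J$ fixed, $X$ converges to the spiky
trajectory (\ref{eq:spiky}) with
\[
Q(x)=\frac{x^{b+1}}{b+1},\qquad \hat J=\frac{J}{2\Z},\qquad
\Z=(n-q)^{\frac{b+q}{n-q}}\,\Gamma\Big(\frac{b+n}{n-q}\Big).
\]
\end{prop}

The second initial condition includes the stationary solution. The start at
$X_0=0$ is treated at the end of Section~\ref{sec:power}.

The proof in \cite{BB} has two stages. An approximate form of Skorokhod's lemma
turns $Q(X)$ into a reflected Brownian motion. Then scale invariance and the
ergodic theorem relate the reflection term to $t$. Kolb and Liesenfeld \cite{KL}
obtained the law of passage times, for more general coefficients, from a cycle
decomposition and Poisson approximation. The shortest earlier route that we know
is that of Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini \cite{BCCNP},
which is in the spirit of Stone \cite{Stone}. They pass to the natural scale and
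take the limit of the speed measure, using the occupation formula and the
continuity of Brownian local time in the space variable. Applied to
(\ref{sde:power}), this method produces a free Brownian motion, whose negative
excursions must still be removed to reach (\ref{eq:spiky}).

Our proof replaces $Q$ by a nearby function $F$ for which the drift of $F(X_t)$
is \emph{exactly} the constant $\hat J$. In the clock of its martingale part,
\[
F(X_t)=W_\tau+\hat J\,t
\]
with $W$ a Brownian motion. The left side is essentially non-negative, and $t$
hardly moves unless the left side is small. So $\hat Jt$ is close to the
Skorokhod reflection term of $W$, and both relations in (\ref{eq:spiky}) follow
at once. No averaging is required, and local time appears only when L\'evy's
theorem gives the limit its name.

The ingredients have a history. For $b=0$ one has $F(x)=x$, and the argument is
that of Bauer, Bernard and Tilloy \cite{BBT}. The last-visit argument behind
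(\ref{eq:sandwich}) is the ``backtracking'' of \cite{BB}, where the derivative of
$F$ also occurs, in the classical formula for mean passage times. Trading an
ergodic average for the solution of a Poisson equation is the corrector method
\cite{PSV}. What we add is the use of $F$ as the coordinate in which the
reflection is performed.

Section~\ref{sec:MQ} shows the idea on two examples. The proofs occupy
Sections~\ref{sec:lemma} to~\ref{sec:power}. Section~\ref{sec:general} applies
them to the conjectures of \cite{BB}. The appendix, on which nothing else
depends, checks that the effective time of \cite{BB} may be used in
Definition~\ref{defi}.

\section{Two examples from quantum mechanics}
\label{sec:MQ}

Equation (\ref{sde:linear}) describes a continuously monitored qubit near a
pointer state, with a measurement rate of order $\lambda^2$
\cite[Section~2]{BB}.

\noindent
-- A qubit in a thermal bath corresponds to $b=0$. Then
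$dX_t=\frac J2\,dt+\lambda X_t\,dB_t$, and the drift is already constant.

\noindent
-- Rabi oscillations correspond to $b=1$. The drift of $Q(X_t)=X_t^2/2$ is
$\lambda^2\epsilon X_t/2$, which fluctuates rapidly. But the drift of
$X_t^2/2+\epsilon X_t$ is $\lambda^2\epsilon^2/2=J/2$. A correction of order
$\epsilon$ thus brings us back to the first example.

\section{Physical time as a reflection term}
\label{sec:lemma}

Write $\G=\frac{\lambda^2}{2}\big(c^2\partial_x^2+(\epsilon a-\beta)\partial_x\big)$
for the generator of (\ref{sde:general}), $T_K=\inf\{t:X_t\geq K\}$ and
$y^\pm=\max(\pm y,0)$. On $]0,\infty[$, the coefficients are locally Lipschitz,
$c>0$, and $Q$ has a continuous positive derivative. We use three textbook facts.

\noindent
-- \emph{Recurrence} \cite[Proposition~5.5.22]{KS}. Suppose that an increasing
solution of $\G s=0$, called a scale function, maps $]0,\infty[$ onto $\R$. Then
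a solution started in $]0,\infty[$ stays there forever and is recurrent:
$\liminf X_t=0$ and $\limsup X_t=\infty$.

\noindent
-- \emph{Time change} \cite[Chapter~V, \S1]{RY}. A continuous local martingale
$M$ converges on $\{\langle M\rangle_\infty<\infty\}$. If
$\langle M\rangle_\infty=\infty$ a.s., it is a Brownian motion in the time
$\langle M\rangle_t$.

\noindent
-- \emph{L\'evy's theorem} \cite[Chapter~VI, \S2]{RY}. If $W$ is a Brownian
motion started at $Q(x_0)$ and $L_\tau=\max_{\sigma\leq\tau}W_\sigma^-$, then
$(W+L,L)$ has the law of $(|\tilde W|,\tilde L)$.

In the following lemma $X$ and $F$ depend on $(\lambda,\epsilon)$, while $\hat J$
is fixed. Limits are taken along a scaling limit $\lambda\to\infty$,
$\epsilon\to0$.

\begin{lem}\label{lem:main}
Let $X$ be a recurrent solution of (\ref{sde:general}), positive for $t>0$, with
$X_0\to x_0$ in probability. Let $F$ be of class $C^2$ on the state space of $X$,
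with $F'>0$ and $\G F=\hat J$. Assume that:\\
(i) $F\to Q$ and $F'\to Q'$, locally uniformly on $]0,\infty[$;\\
(ii) $\max_{t\leq T_K}F(X_t)^-\to0$ in probability, for every $K>x_0$.\\
Then $X$ converges to the spiky trajectory (\ref{eq:spiky}).
\end{lem}

\noindent{\bf Proof:}
It\^o's formula gives $F(X_t)=F(X_0)+\hat Jt+M_t$, where $M$ is a local
martingale with $d\langle M\rangle_t=v(X_t)\,dt$ and $v=(\lambda cF')^2$. The
clock $\langle M\rangle$ is strictly increasing. It is unbounded, for otherwise
$M$ would converge and $F(X_t)$ would tend to $+\infty$, against recurrence. Let
$t_\tau$ be its inverse and $\xi_\tau=X_{t_\tau}$. Then
\begin{equation}\label{eq:key}
F(\xi_\tau)=W_\tau+\hat J\,t_\tau ,
\end{equation}
where $W$ is a Brownian motion started at $F(X_0)$. Put
$L_\tau=\max_{\sigma\leq\tau}W_\sigma^-$.

Fix $S>0$, $K>x_0$ and $0<\delta<K$, and let
$\rho=\min(S,\langle M\rangle_{T_K})$. We claim that, for all $\tau\leq\rho$,
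\begin{equation}\label{eq:sandwich}
-\max_{\sigma\leq\rho}F(\xi_\sigma)^-\ \leq\ \hat J\,t_\tau-L_\tau\ \leq\
F(\delta)^++\frac{\hat J\,\tau}{\min_{[\delta,K]}v}\,.
\end{equation}
The lower bound holds because (\ref{eq:key}) gives
$W_\sigma^-\leq\hat Jt_\tau+F(\xi_\sigma)^-$ for every $\sigma\leq\tau$. For the
upper bound, let $\sigma$ be the last time in $[0,\tau]$ at which
$\xi\leq\delta$, with $\sigma=0$ if there is none. In both cases
$\hat Jt_\sigma\leq F(\delta)^++L_\tau$, by (\ref{eq:key}) or because $t_0=0$.
Between $\sigma$ and $\tau$, the path $\xi$ stays in $[\delta,K]$ and $t$ grows at
the rate $1/v(\xi)$. This proves the claim.

By (ii), the left side of (\ref{eq:sandwich}) tends to $0$. By (i), and since
$\lambda\to\infty$, the right side tends to $Q(\delta)$ uniformly in
$\tau\leq S$, and $\delta$ is arbitrary. Moreover $F^+\to Q$ uniformly up to $K$,
by (i) and monotonicity, so that $Q(\xi)-F(\xi)\to0$ on $[0,\rho]$ by (ii). With
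(\ref{eq:key}) we get, in probability,
\[
\max_{\tau\leq\rho}\Big(|\hat Jt_\tau-L_\tau|+|Q(\xi_\tau)-W_\tau-L_\tau|\Big)\to0 .
\]
In particular $W_0\to Q(x_0)$, so $(W+L,L)$ converges in law to
$(|\tilde W|,\tilde L)$ by L\'evy's theorem. Finally, $\rho<S$ implies
$Q(\xi_\rho)\geq Q(K)$. Hence
$\limsup\Prob[\rho<S]\leq\Prob\big[\max_{[0,S]}|\tilde W|\geq Q(K)-1\big]$, which
is as small as we wish for large $K$. $\square$

\section{Strong noise limit for the linear SDE}
\label{sec:linear}

{\bf Proof of Proposition~\ref{prop:linear}:}
The scale function has derivative $x^be^{\epsilon/x}$, so it is onto $\R$ and $X$
is recurrent. If $x_0=0$, positivity for $t>0$ is seen on the solution
$X_t=\frac{\lambda^2\epsilon}{2}\int_0^t
e^{\lambda(B_t-B_u)-\lambda^2(b+1)(t-u)/2}\,du$. Define $F$ on $[0,\infty[$ by
\[
F(0)=0,\qquad
F'(x)=\frac{1}{\Gamma(b+1)}\int_0^\infty(xw+\epsilon)^b\,e^{-w}\,dw .
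\]
Differentiating under the integral sign, we find
\[
x^2F''+(\epsilon-bx)F'
=-\frac{\epsilon}{\Gamma(b+1)}\int_0^\infty
\partial_w\big[(xw+\epsilon)^be^{-w}\big]\,dw
=\frac{\epsilon^{b+1}}{\Gamma(b+1)},
\]
that is, $\G F=\hat J$. As $\epsilon$ decreases to $0$, $F'(x)$ tends
monotonically to $x^b$, which gives (i). Condition (ii) holds because $F\geq0$.
Lemma~\ref{lem:main} applies. $\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:spikes}:}
The local time is constant during an excursion of $|\tilde W|$, so each excursion
draws a vertical segment. By It\^o's theorem \cite[Chapter~XII]{RY}, the local
times and heights of the excursions from $0$ form a Poisson point process with
intensity $d\tilde L\,dh/h^2$. Substitute $\tilde L=\hat Jt$ and $h=Q(x)$.
$\square$

\medskip
Passage times converge as well. Let $z>x_0$. Almost surely $|\tilde W|$ exceeds
$Q(z)$ immediately after reaching it, so the passage time at $z$ is a functional
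of the curve which is a.s.\ continuous at the limit. With probability
$Q(x_0)/Q(z)$ the initial spike reaches $z$, and the limit of $T_z$ is $0$.
Otherwise it is exponential with parameter $\hat J/Q(z)$, by
Corollary~\ref{cor:spikes}.

\section{Strong noise limit for power-law SDEs}
\label{sec:power}

When $q\geq1$, the function $F$ is no longer bounded below. The only new point is
to check (ii), and the maximal inequality does this.

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:power}:}
Put $r=n-q$ and $\eta=\epsilon^{1/r}$. The scale function $s$ given by
\[
s(1)=Q(1),\qquad s'(x)=x^b\,e^{(\eta/x)^r/r}
\]
is onto $\R$, so $X$ is positive and recurrent. Set
\begin{equation}\label{eq:speed}
m=\frac{1}{c^2s'},\qquad Z_\epsilon=\int_0^\infty m,\qquad
\Pi(x)=\frac{1}{Z_\epsilon}\int_0^xm ,
\end{equation}
so that $\Pi$ is the distribution function of the invariant law. For
$0<\gamma<1$, let $\ell_\gamma$ be the quantile defined by
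$\Pi(\ell_\gamma)=\gamma$. Here $m(x)=x^{-b-n-1}e^{-(\eta/x)^r/r}$. Therefore
$Z_\epsilon=\eta^{-b-n}\Z$, and $\ell_\gamma/\eta$ does not depend on $\epsilon$.
For fixed $y>0$, dominated convergence gives
$s(\eta y)=Q(1)-\int_{\eta y}^1s'\to0$. Thus $s(X_0)\to Q(x_0)$ in probability,
and
\begin{equation}\label{eq:H}
s(\ell_\gamma)\to0\quad\text{for every }\gamma\in\,]0,1[ .
\end{equation}

Define $F$ by
\[
F(1)=Q(1),\qquad F'=\Pi\,s' .
\]
Since $\G f=\frac{\lambda^2}{2m}(f'/s')'$, we have
$\G F=\lambda^2/2Z_\epsilon=\hat J$. All the quantiles tend to $0$, so $\Pi\to1$
locally uniformly on $]0,\infty[$. As $s'\to Q'$ in the same sense, (i) holds.

The function $F-\gamma s$ has derivative $(\Pi-\gamma)s'$, so it is minimal at
$\ell_\gamma$. Also $F(\ell_\gamma)\geq s(\ell_\gamma)$ as soon as
$\ell_\gamma\leq1$, because $F'\leq s'$ and $F(1)=s(1)$. Hence
$F\geq\gamma s+(1-\gamma)s(\ell_\gamma)$, and
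\begin{equation}\label{eq:lower}
F^-\leq\gamma\,s^-+|s(\ell_\gamma)| .
\end{equation}
On the event $X_0<K$, whose probability tends to $1$, the process
$s(K)-s(X_{t\wedge T_K})$ is a non-negative local martingale. Given $X_0$, it
exceeds a level $R$ with probability at most $(s(K)-s(X_0))/R$. So
$\max_{t\leq T_K}s(X_t)^-$ is bounded in probability. Letting $\epsilon\to0$ and
then $\gamma\to0$ in (\ref{eq:lower}) gives (ii), and Lemma~\ref{lem:main}
applies. $\square$

\medskip
The solution started at $X_0=0$ stays there if $q\geq1$. If $q<1$, one may take
the solution that is positive for $t>0$. By scaling it is
$X_t=\eta\,Y_{Jt/\eta^{b+1}}$, where the law of $Y$ does not depend on
$\epsilon$. Its graph up to the time $\eta^{b+1}/J$ shrinks to the point $(0,0)$,
and Proposition~\ref{prop:power} applies from that time on. The conclusion is
therefore the same, with $x_0=0$.

\section{Strong noise limit for general coefficients}
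\label{sec:general}

\subsection{A criterion}

Return to (\ref{sde:general}). Assume that $Q''/Q'=\beta/c^2$ has a solution $Q$
which is an increasing homeomorphism of $[0,\infty[$. Fix a primitive $H$ of
$-a/c^2$, and define the scale function by $s(1)=Q(1)$ and
$s'=Q'e^{\epsilon H}$. We keep the notation (\ref{eq:speed}).

\begin{prop}\label{prop:general}
Suppose that $s$ is onto $\R$ and $Z_\epsilon<\infty$ for small $\epsilon$, and
that (\ref{eq:H}) holds. Let $X_0=x_0>0$, or let $X_0$ have the invariant law and
$x_0=0$. When $\lambda\to\infty$ and $\epsilon\to0$ with
$\lambda^2/2Z_\epsilon=\hat J$ fixed, $X$ converges to the spiky trajectory
(\ref{eq:spiky}).
\end{prop}

\noindent{\bf Proof:}
We have $s\to Q$ and $s'\to Q'$ locally uniformly on $]0,\infty[$. So
(\ref{eq:H}) forces $\ell_\gamma\to0$, and in both cases $X_0\to x_0$ and
$s(X_0)\to Q(x_0)$ in probability. The proof of Proposition~\ref{prop:power} uses
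nothing else after (\ref{eq:H}). $\square$

\medskip
The intensity $\hat J\,dt\,dQ/Q^2$ and the law of passage times follow as in
Section~\ref{sec:linear}. These are the conclusions of Conjectures~1 and~2 of
\cite{BB}. Condition (\ref{eq:H}) is implied by two of the assumptions made
there, $viii)$ and the quantitative form of $ix)$, which we read as
\[
\Pi(z)\to1\quad\text{for } z>0,\qquad
\lim_{z\to0}\,\limsup_{\epsilon\to0}\int_0^z\Pi^2\,ds=0 .
\]
Indeed, the first gives $\ell_\gamma<z$ for small $\epsilon$, and then
$0\leq s(z)-s(\ell_\gamma)\leq\gamma^{-2}\int_0^z\Pi^2ds$. Let $\epsilon\to0$ and
then $z\to0$.

\subsection{Homodyne detection}

Take $a=1$, $\beta(x)=bx$ with $b>0$, and $c(x)=x^2$. The passage times of this
model were treated in \cite{KL}. Here $Q'(x)=e^{-b/2x^2}$ and
$s'(x)=e^{\epsilon/3x^3-b/2x^2}$. Under the invariant law, $u=\epsilon/X$ has a
density proportional to $u^2e^{(bu^2/2-u^3/3)/\epsilon^2}$, which concentrates at
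$u=b$. Hence $\ell_\gamma\sim\epsilon/b$ for every $\gamma$. Since $s'\leq1$ on
$[2\epsilon/3b,\infty[$, dominated convergence gives (\ref{eq:H}), and
Proposition~\ref{prop:general} applies.

\section{Discussion}

Passage times and Skorokhod's reflection are used in \cite{BB} as two separate
tools. The proof above combines them: $(F(z)-F(y))/\hat J$ is the mean passage
time from $y$ to $z>y$, and $F$ is the coordinate in which reflection produces
physical time.

The method also gives error bounds. In the linear case $F\geq0$ and $v$ is
increasing, so (\ref{eq:sandwich}) needs no stopping. For $\delta\geq\epsilon$,
both $F(\delta)$ and $\delta F'(\delta)$ are of order $\delta^{b+1}$. The choice
$\delta^{b+1}=\lambda^{-2/3}$ gives, for large $\lambda$, almost surely and for
all $\tau$,
\[
0\leq\hat Jt_\tau-L_\tau=F(X_{t_\tau})-(W_\tau+L_\tau)
\leq C\,(1+\tau)\,\lambda^{-2/3},
\]
with $C$ depending only on $b$ and $J$.

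We have considered a single fixed point. For equations with two, we refer to
\cite{BCCNP}.

\appendix

\section{Comparison of effective times}

The effective time of \cite{BB} is
$\theta(t)=\lambda^2\int_0^tX_u^{2(b+k)}du$. We show that $t_\tau$ may be replaced
by the inverse of $\theta$ in Propositions~\ref{prop:linear}
and~\ref{prop:power}. The notation is that of the proof of Lemma~\ref{lem:main}.

By It\^o's formula, $Q(X)=Q(X_0)+A+M^0$, where
$A_t=\frac{\lambda^2\epsilon}{2}\int_0^tX_u^{b+q}du$ is increasing and $M^0$ is a
local martingale with $\langle M^0\rangle=\theta$. (If $X_0=0$, apply the formula
from a time $t_0>0$ and let $t_0\to0$.) We have $\theta(\infty)=\infty$, since
otherwise $Q(X_t)$ would have a limit in $[0,\infty]$, against recurrence. Put
$N=M-M^0$ and
\[
D_t=F(X_t)-Q(X_t)=D_0+\hat Jt-A_t+N_t .
\]
Let $\zeta$ be the smallest of $T$, $T_K$ and the first time at which
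$|D|\geq\gamma$. Then $\E[A_\zeta]\leq Q(K)$, and It\^o's formula for $D^2$ gives,
after localization,
\[
\E\big[\langle N\rangle_\zeta\big]\leq\gamma^2+2\gamma\big(\hat JT+Q(K)\big).
\]
The proof of Lemma~\ref{lem:main} shows that $D\to0$ uniformly on $[0,t_S]$ in
probability, and that $t_S$ and $\max_{[0,t_S]}X$ are bounded in probability. So
$\limsup\Prob[\zeta<t_S]$ is small for large $T$ and $K$, whatever $\gamma>0$.
Letting $\gamma\to0$, we get $\langle N\rangle_{t_S}\to0$ in probability.

By Minkowski's inequality,
$|\sqrt{\theta(t_\tau)}-\sqrt\tau|\leq\langle N\rangle_{t_\tau}^{1/2}$. Thus
$\theta(t_\tau)\to\tau$ locally uniformly in probability. The two
parametrizations differ by a time change that tends to the identity, and so they
have the same limit.

\begin{thebibliography}{9}

\bibitem{BB} M. Bauer and D. Bernard,
\textit{Stochastic spikes and strong noise limits of stochastic differential
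equations}, Ann. Henri Poincar\'e \textbf{19} (2018), 653--693,
\texttt{arXiv:1705.08163}.

\bibitem{BBT} M. Bauer, D. Bernard and A. Tilloy,
\textit{Zooming in on quantum trajectories},
J. Phys. A \textbf{49} (2016), 10LT01, \texttt{arXiv:1512.02861}.

\bibitem{BCCNP} C. Bernardin, R. Chetrite, R. Chhaibi, J. Najnudel and
C. Pellegrini, \textit{Spiking and collapsing in large noise limits of SDEs},
Ann. Appl. Probab. \textbf{33} (2023), 417--446, \texttt{arXiv:1810.05629}.

\bibitem{KS} I. Karatzas and S. E. Shreve,
\textit{Brownian Motion and Stochastic Calculus}, 2nd edition, Springer (1991).

\bibitem{KL} M. Kolb and M. Liesenfeld,
\textit{Stochastic spikes and Poisson approximation of one-dimensional stochastic
differential equations with applications to continuously measured quantum
systems}, Ann. Henri Poincar\'e \textbf{20} (2019), \texttt{arXiv:1804.09501}.

\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan,
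\textit{Martingale approach to some limit theorems}, in Papers from the Duke
Turbulence Conference, Duke University (1977).

\bibitem{RY} D. Revuz and M. Yor,
\textit{Continuous Martingales and Brownian Motion}, 3rd edition, Springer (1999).

\bibitem{Stone} C. Stone,
\textit{Limit theorems for random walks, birth and death processes, and diffusion
processes}, Illinois J. Math. \textbf{7} (1963), 638--660.

\end{thebibliography}
\end{document}
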